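\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\voc}{\mathrm{voc}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nt}{{\sim}}
\newcommand{\almost}{\forall^{\infty}}

\begin{document}
\pagestyle{plain}
\title{The Exact Cost of Cut-Elimination in Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Removing the cuts from a first-order proof can lengthen it by a tower of
exponentials. In classical logic, the height of this tower is governed
by the alternation of quantifiers in cut formulas. We determine the
height for intuitionistic logic. The relevant parameter, called
\emph{rank}, counts how often a quantifier is reached after passing into
the antecedent of an implication. Cuts of rank $k$ cost exactly $2k$
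exponentials, regardless of the nesting of implications and of the
alternation of positive and negative connectives. In particular, prenex
cuts cost two exponentials in full intuitionistic logic. The classical
bounds fail: quantifier-free cuts already need two exponentials, and
cuts with only positive universal quantifiers admit no elementary bound.
The upper bound uses a new elimination procedure that combines forward
chaining with a changing classical valuation of the cut formulas.
\end{abstract}

\section{Introduction}

Focused proof systems, and the logic programming languages based on
them, search for cut-free proofs. Gentzen's theorem guarantees that no
theorem is lost in this way, but it does not keep proofs short. Which
features of a lemma make it expensive to do without? This question has a
well-established answer in classical logic. We answer it here for
intuitionistic logic, where the answer is different.

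\subsection{About the cost of cuts}

Write $2_0(n)=n$ and $2_{j+1}(n)=2^{2_j(n)}$. Gentzen's procedure spends
one exponential on each level of connectives in the cut formulas, and
Statman \cite{statman} and Orevkov \cite{orevkov} showed that no fixed
number of exponentials suffices for all proofs. Many connectives are
nevertheless free. In classical logic, $d$ alternating blocks of
quantifiers cost $d+O(1)$ exponentials, whatever propositional structure
surrounds them \cite{zhang,gerhardy,buss15}.

For intuitionistic logic, three measures suggest themselves. One is the
classical alternation of quantifiers. Another is the nesting of
implications, which governs normalization in the typed
$\lambda$-calculus \cite{beckmann}. A third comes from focusing
\cite{andreoli}. In the system LJF of Liang and Miller \cite{lm},
adjacent connectives of one polarity are introduced in a single phase,
so one might expect to pay for each phase.

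None of these is the right measure. For example, the formula
\[
\forall x_1\exists y_1\cdots\forall x_m\exists y_m\,A,
\]
with $A$ quantifier-free, can make all three arbitrarily large. We shall
see that cuts on all such formulas are removed with two exponentials.
What is expensive is a quantifier that lies, within the scope of another
quantifier, in the antecedent of an implication. The \emph{rank} of a
formula (Definition~\ref{rank}) measures the iteration of this pattern.

\subsection{Results}

Our main result gives the exact height of the tower for each rank
$k\ge1$. In Sections~\ref{positive} and~\ref{propositional} we show that
an intuitionistic proof of size $n$ with cuts of rank at most $k$ can be
replaced by a cut-free proof with at most
\[
2_{2k}(4n^2+2)
\]
sequents. There is no restriction on the connectives or on the
end-sequent. In Section~\ref{lower} we show that $2_{2k}(\Omega(n))$
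sequents can be necessary. We also show there that rank is the only
obstacle: a class of cut formulas that is closed under changing atoms
and kinds of quantifiers has elementary cut-elimination if and only if
its rank is bounded.

Section~\ref{contrast} shows that two classical bounds are false
intuitionistically. Quantifier-free cuts require two exponentials rather
than one. Cuts whose quantifiers are all universal and positive, and so
form a single block classically, require a non-elementary increase.

\subsection{Methodology and Related work}

The closest earlier theorem that we know is due to Baaz and Ferm\"uller
\cite{bf}. They give an elementary bound for prenex cuts in
\emph{disjunction-free} intuitionistic logic. Prenex formulas have rank
one, so the first case of our bound removes the restriction on
disjunction and gives the optimal number of exponentials. A talk
abstract of Baaz \cite{baaz} announces a method for LJ that is
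``elementary in the number of iterated quantifiers in the cut''. It
states no explicit bound, and we have not seen a proof. For
propositional logic, an elementary elimination procedure was given by
Hudelmaier \cite{hudelmaier}. The weakness of prenex induction in
Heyting arithmetic is a related phenomenon, and classes of formulas
similar to ours appear in its study \cite{wehmeier,burr}.

We alternate two transformations. The first is a variant of Gentzen's
reduction that passes through any number of focusing phases on one side
of the sequent. It produces very tall proofs, but their side premises
are only shallowly nested. The second removes all of the outer
propositional structure of the cut formulas at once, and the height of
its result is exponential only in that nesting. This is the main new
step. It cannot be ordinary normalization, which is non-elementary even
without quantifiers. The valuation that guides it is adapted from the
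slash of Kleene and Aczel \cite{kleene,aczel}. The idea of confining
such arguments to the material of a given proof is familiar from work on
the feasible disjunction property \cite{bussmints,busspudlak}.

The matching lower bound uses the Gentzen--Solovay formulas that
underlie the classical lower bounds (see \cite{buss12}). We write them
with few negations, in the manner of the translations of Kuroda
\cite{kuroda} and Girard \cite{girard}. Liang and Miller use a variant
of the latter to embed classical logic in LJF.

Our results are stated for LJ. The lower bounds hold for cut-free LJF
proofs under every polarization, since erasing the focusing annotations
gives an LJ proof that is no longer. The upper bound carries over, up to
a constant factor, to LJF under the embedding by delays of
\cite[Section~6]{lm}.

\section{Proofs and Ranks}
\label{prelim}

Formulas are built from atoms and $\bot$ by $\wedge$, $\vee$, $\supset$,
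$\forall$ and $\exists$. Function symbols are allowed, and $\neg A$ is
$A\supset\bot$. We use the version of LJ in Figure~\ref{lj}, in which
contexts are finite sets that never shrink as a proof is read upward.

\begin{figure}[t]
\[
\frac{}{\Gamma,P\vdash P}\qquad
\frac{}{\Gamma,\bot\vdash G}\qquad
\frac{\Gamma\vdash A\quad\Gamma,A\vdash G}{\Gamma\vdash G}\,cut
\]
\[
\frac{\Gamma,A,B\vdash G}{\Gamma\vdash G}\,[A\wedge B]\qquad
\frac{\Gamma,A\vdash G\quad\Gamma,B\vdash G}{\Gamma\vdash G}\,[A\vee B]
\]
\[
\frac{\Gamma\vdash A\quad\Gamma,B\vdash G}{\Gamma\vdash G}\,[A\supset B]
\qquad
\frac{\Gamma,A[t/x]\vdash G}{\Gamma\vdash G}\,[\forall xA]\qquad
\frac{\Gamma,A[y/x]\vdash G}{\Gamma\vdash G}\,[\exists xA]
\]
\[
\frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\wedge B}\quad\;
\frac{\Gamma\vdash A_i}{\Gamma\vdash A_1\vee A_2}\quad\;
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\supset B}\quad\;
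\frac{\Gamma\vdash A[y/x]}{\Gamma\vdash\forall xA}\quad\;
\frac{\Gamma\vdash A[t/x]}{\Gamma\vdash\exists xA}
\]
\caption{The sequent calculus LJ. Each left rule is labelled with its
principal formula, which must belong to $\Gamma$. The formula $P$ is an
atom, and the eigenvariable $y$ is not free in the conclusion.}
\label{lj}
\end{figure}

Proofs are trees. The \emph{length} of a proof is its number of
sequents, and its \emph{height} is the largest number of sequents on a
branch. The size of a formula is its number of subformula occurrences.
The \emph{size} of a proof is the maximum of its length and the sizes of
its cut formulas. Terms are not counted, although the short proofs in
our lower bounds also have polynomially many symbols. A
\emph{$\Cc$-proof} is a proof whose cut formulas lie in the class $\Cc$.
A proof \emph{of $C$ from $\Theta$} is a proof of $\Gamma\vdash C$ for
some $\Gamma\subseteq\Theta$.

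We use the following standard facts \cite{ts}. Weakening and
substitution preserve the shape of a proof. In cut-free proofs, the
right rules for $\wedge$, $\supset$ and $\forall$ can be inverted
without increasing length. Whenever a proof is weakened or copied, its
eigenvariables are renamed to new ones.

The left premises of $cut$ and of the left rule for $\supset$ are called
\emph{side premises}. All other premises are \emph{main premises}. A
\emph{main path} begins at the root or at a side premise and moves up
through main premises for as long as it can. The \emph{nesting} of a
proof is the largest number of side premises on a branch.

\begin{definition}\label{rank}
The class $\Sc_0$ consists of the atoms and $\bot$. The class $\Bc_k$ is
the closure of $\Sc_k$ under $\wedge$, $\vee$ and $\supset$. The class
$\Sc_{k+1}$ is given by
\[
X ::= P\mid\bot\mid X\wedge X\mid X\vee X\mid
      \forall xX\mid\exists xX\mid A\supset X
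\qquad(A\in\Bc_k).
\]
The \emph{rank} of $X$ is the least $k\ge1$ such that $X\in\Sc_k$.
\end{definition}

We have $\Sc_k\subseteq\Bc_k\subseteq\Sc_{k+1}$, and these classes are
closed under subformulas and substitution. The class $\Bc_0$ consists of
the quantifier-free formulas. A member of $\Bc_k$ that begins with a
quantifier belongs to $\Sc_k$.

Rank can also be read from the syntax tree. Divide each path from the
root into \emph{segments}, starting a new segment whenever the path
enters an antecedent. By induction on $k$, a formula is in $\Bc_k$ just
when every path has at most $k$ segments that contain a quantifier, and
it is in $\Sc_{k+1}$ just when this holds with the initial segment
disregarded. A single segment may span many phases of LJF.

\section{Removing Strictly Positive Structure}
\label{positive}

Our first transformation passes from $\Sc_{k+1}$ to $\Bc_k$. The point
of the next lemma is that heights multiply while nestings only add.

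\begin{lemma}\label{graft}
Let $X_1,\dots,X_m\in\Sc_{k+1}$, and suppose that each
$\Gamma\vdash X_i$ has a $\Bc_k$-proof $\pi_i$ of height at most $p$ and
nesting at most $d$. Let $\pi$ be a $\Bc_k$-proof of
$\Gamma,X_1,\dots,X_m\vdash G$ of height $q$ and nesting $e$. Then
$\Gamma\vdash G$ has a $\Bc_k$-proof of height at most $pq$ and nesting
at most $d+e$.
\end{lemma}

\begin{proof}
We use induction on $q$. If the last rule of $\pi$ does not have any
$X_i$ as its principal hypothesis, we apply the induction hypothesis to
its premises, weakening the $\pi_i$ as needed, and repeat the rule. The
height is at most $1+p(q-1)$. A side premise has nesting at most $e-1$,
so the bound on nesting holds as well.

If $\pi$ is an axiom with $X_i=G$, we take $\pi_i$. If it is an axiom
with $X_i=\bot$, we replace the goal $\bot$ by $G$ along the main paths
from the root of $\pi_i$.

Suppose that $\pi$ ends with a left rule for $X_i$. Follow each main
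path from the root of $\pi_i$ through left rules and cuts, until it
meets an axiom for $\bot$ or a right rule for $X_i$. Along these paths,
replace the goal $X_i$ by $G$, and keep the side subproofs. It remains
to prove $\Gamma'\vdash G$ at each place where a right rule concluded
$\Gamma'\vdash X_i$. As $\Gamma\subseteq\Gamma'$, we may weaken $\pi$
and all the $\pi_j$ to $\Gamma'$. We now apply the induction hypothesis
to premises of $\pi$, with a longer list of formulas.
\begin{itemize}
\item If $X_i=A\wedge B$, the right rule supplies proofs of $A$ and $B$.
Add both to the list.
\item If $X_i=A_1\vee A_2$, it supplies a proof of some $A_j$. Add
$A_j$, and use the corresponding premise of $\pi$.
\item If $X_i=\exists xA$, it supplies a proof of some $A[t/x]$. Add
this formula, and substitute $t$ for the eigenvariable in the premise of
$\pi$.
\item If $X_i=\forall xA$, the premise of $\pi$ assumes some $A[t/x]$.
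Add this formula, and substitute $t$ for the eigenvariable of the right
rule.
\item If $X_i=A\supset B$, then $A\in\Bc_k$, and we cut on $A$. The
induction hypothesis for the side premise of $\pi$ gives
$\Gamma'\vdash A$. The right rule supplies $\Gamma',A\vdash B$, so the
induction hypothesis for the main premise, with $B$ added to the list,
gives $\Gamma',A\vdash G$.
\end{itemize}
Each proof obtained in this way has height at most $1+p(q-1)$ and
nesting at most $d+e$. It is placed above fewer than $p$ sequents, and
the path that leads to it passes through main premises only. The
retained part of $\pi_i$ has height at most $p$ and nesting at most $d$.
Both bounds follow. \qed
\end{proof}

\begin{proposition}\label{roundone}
An $\Sc_{k+1}$-proof of length $m$ can be transformed into a
$\Bc_k$-proof of the same sequent with height at most $2^m$ and nesting
at most $m$. The largest size of a cut formula does not increase.
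\end{proposition}

\begin{proof}
Use induction on the proof. At a cut whose premises have lengths $m_1$
and $m_2$, Lemma~\ref{graft} gives height at most $2^{m_1+m_2}$ and
nesting at most $m_1+m_2$. Every other rule adds at most one to each
measure. The new cut formulas are instances of subformulas of the old
ones. \qed
\end{proof}

\section{Removing Propositional Structure}
\label{propositional}

We now pass from $\Bc_k$ to $\Sc_k$. In classical logic one can fix a
truth assignment and, at each cut, follow the premise that is false.
This does not work directly in LJ, since a hypothesis may be classically
true without having a proof. We shall therefore call a formula true only
after a justification for it has been recorded. A new justification may
make an earlier formula false. When this happens, we run the recorded
proof of the \emph{oldest} false formula, whose hypotheses are still
true. Atoms are treated as in forward chaining: they become true only
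after they have appeared in the context.

Fix $k$ and $n$, and let $\Cc$ consist of the members of $\Bc_k$ of size
at most $n$. A formula is \emph{compound} if its main connective is
$\wedge$, $\vee$ or $\supset$, and \emph{basic} otherwise. The
\emph{skeleton} $\sk(X)$ is the least set that contains $X$ and the two
immediate subformulas of each of its compound members.

\begin{definition}
An \emph{interface} is a pair of finite sets
$J\subseteq\Sigma\subseteq\Cc$ such that $\sk(A)\subseteq\Sigma$ for all
$A\in\Sigma$. A basic member of $\Sigma$ is \emph{true} if it belongs to
$J$. A compound member is true if it belongs to $J$ and the classical
truth table of its connective, applied to the values of its immediate
subformulas, gives true. The other members of $\Sigma$ are \emph{false}.
\end{definition}

For bookkeeping, we allow an additional rule $rep$, which infers a
sequent from itself and whose premise counts as a side premise. Thus a
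main path ends at an axiom or at the conclusion of a $rep$. For a main
path $p$, let $\len(p)\ge1$ be the number of its sequents that are not
conclusions of cuts. Let $\voc(p)$ be the union of the sets $\sk(X)$,
where $X$ ranges over the cut formulas of the cuts whose conclusions lie
on $p$.

A \emph{$(d,w)$-proof} is a $\Cc$-proof, possibly using $rep$, that has
nesting at most $d$ and satisfies $\len(p)+|\voc(p)|\le w$ for every
main path $p$. Its side subproofs are $(d-1,w)$-proofs. Since contexts
never shrink, an eigenvariable cannot occur in a cut formula lower on
the same main path. Hence renaming eigenvariables and weakening preserve
$(d,w)$-proofs.

A \emph{derivation} is a tree built from the rules of Figure~\ref{lj}
that may have open leaves, and whose cut formulas are members of $\Cc$
that begin with a quantifier. The next lemma says that a short
derivation can force progress in any interface, while keeping track of
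how to prove the goal if the goal changes.

\begin{lemma}\label{call}
Let $(\Sigma,J)$ be an interface, and let $T$ be its set of true
formulas. Let $\Delta\vdash G$ be a sequent such that $\Delta$ contains
the basic members of $J$. Let $\pi$ be a $(d,w)$-proof of $C$ from
$\Delta\cup T$, where either $C=G$ (a \emph{direct call}) or $C$ is
false (an \emph{indirect call}). Then $\Delta\vdash G$ has a derivation
with at most $(w+1)^{d+1}$ inferences on each branch, axioms included,
in which every open leaf $\Delta'\vdash G'$ has both of the following
properties.
\begin{enumerate}
\item[(a)] Some $W\in\Sigma\setminus J$ is basic and belongs to
$\Delta'$, or is compound and has a $(d,w)$-proof from $\Delta'\cup T$.
\item[(b)] Either $G'$ has a $(d,w)$-proof from $\Delta'\cup T$, or the
call is indirect and $G'=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$ and build the derivation from the root upward.
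At each unfinished leaf $\Delta'\vdash G'$ we maintain the following
data.
\begin{enumerate}
\item[(I1)] A union $V$ of skeletons and an interface $(\Sigma',J')$,
where $\Sigma'=\Sigma\cup V$ and $J'\cap\Sigma=J$. The basic members of
$J'$ belong to $\Delta'$.
\item[(I2)] A list $W_1,\dots,W_m$ of the compound members of
$J'\setminus J$ and, for each $i$, a $(d-1,w)$-proof $\pi_i$ of $W_i$
from $\Delta'\cup T\cup\{W_1,\dots,W_{i-1}\}$.
\item[(I3)] A \emph{current} $(d,w)$-proof $\rho$ of a formula $C'$ from
$\Delta'\cup T\cup\{W_1,\dots,W_m\}$, such that
$\len(p)+|V\cup\voc(p)|\le w$ for each main path $p$ from its root.
\item[(I4)] A mode. In \emph{direct mode}, $C'=G'$. In \emph{indirect
mode}, $C'\in\Sigma\setminus T$, $G'=G$, and the original call is
indirect.
\end{enumerate}
Initially $V=\emptyset$, $J'=J$, $\rho=\pi$, and the mode is that of the
call. From now on, truth refers to $(\Sigma',J')$, and $T'$ is the set
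of true formulas. Since $\Sigma$ is closed under skeletons, we have
$T'\cap\Sigma=T$. Since true formulas lie in $J'$, we also have
\begin{equation}\label{incl}
T'\subseteq\Delta'\cup T\cup\{W_1,\dots,W_m\}.
\end{equation}

Two constructions will be used repeatedly. First, let $\sigma$ be a
$(d-1,w)$-proof from the right-hand side of (\ref{incl}), and let
$rep(\sigma)$ be $\sigma$ followed by $rep$. Then $rep(\sigma)$
satisfies (I3), because (I3) for $\rho$ implies $1+|V|\le w$. Second,
for a proof $\tau$ that satisfies (I3), let $\overline\tau$ be obtained
by placing $m$ cuts below $\tau$, with side subproofs
$\pi_1,\dots,\pi_m$ read upward. As $\sk(W_i)\subseteq V$, this is a
$(d,w)$-proof from $\Delta'\cup T$. It follows that property (b) holds
at all times: by $\overline\rho$ in direct mode, and by (I4) in indirect
mode. We can therefore \emph{stop} at a leaf as soon as (a) holds.

\smallskip\noindent\emph{Subcalls.}
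A subcall applies the induction hypothesis to a $(d-1,w)$-proof from
$\Delta'\cup T'$, using the interface $(\Sigma',J')$ and the present
leaf. At each new open leaf, which we again write as $\Delta'\vdash G'$,
we update the data in two steps.

If (b) for the subcall supplies a proof $\sigma$ of $G'$, we replace
$\rho$ by $rep(\sigma)$ and use direct mode. Otherwise the goal of the
leaf has not changed, and we keep $\rho$ and the mode.

Next, (a) for the subcall supplies some $W\in\Sigma'\setminus J'$,
together with a proof $\sigma'$ if $W$ is compound. If $W\in\Sigma$, we
stop, using $\overline{rep(\sigma')}$ in the compound case. If
$W\notin\Sigma$, we add $W$ to $J'$ and, if it is compound, append it to
the list with the proof $\sigma'$. By (\ref{incl}), the invariants are
preserved.

\smallskip\noindent\emph{The construction.}
We repeatedly perform the first of the following steps that applies.
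\begin{enumerate}
\item Some $W_i$ is false. Take the least such $i$. The hypotheses of
$\pi_i$ lie in $\Delta'\cup T'$, so we make an indirect subcall on
$\pi_i$.

In the remaining steps all the $W_i$ are true. Hence all hypotheses of
$\rho$ lie in $\Delta'\cup T'$, and the basic ones lie in $\Delta'$.

\item The mode is indirect, and $C'$ is compound and not in $J$. Stop,
using $W=C'$ and the proof $\overline\rho$.

\item The mode is indirect, and $C'$ begins with a quantifier. Then
$C'\notin J$. Extend the derivation by a cut on $C'$. At the main
premise, stop with $W=C'$. At the side premise, keep $\rho$ and change
to direct mode.

\item The proof $\rho$ is an axiom. If it is an axiom for $\bot$, or if
the mode is direct, then the leaf is an axiom too, and we close it.
Otherwise $C'$ is an atom in $\Delta'$ and not in $J$, and we stop with
$W=C'$.

\item The proof $\rho$ ends with $rep$. Make a subcall on its premise,
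direct or indirect according to the mode.

\item The proof $\rho$ ends with a cut on $X$. Add $\sk(X)$ to $V$,
which preserves (I3) and all existing truth values. If $X$ is true,
replace $\rho$ by its main subproof. If $X$ is false, make an indirect
subcall on its side subproof.

\item The proof $\rho$ ends with a left rule whose principal formula is
in $\Delta'$, or it ends with a right rule and the mode is direct. Apply
the same rule to the leaf, with a new eigenvariable if one is needed. At
a main premise, continue with the corresponding subproof of $\rho$ in
the same mode. At a side premise, whose subproof in $\rho$ is $\sigma$,
continue with $rep(\sigma)$ in direct mode.

\item The proof $\rho$ ends with any other left rule. Its principal
formula is then compound and true. For $A\wedge B$, pass to the premise.
For $A\vee B$, pass to the premise that assumes a true disjunct. For
$A\supset B$ with $A$ true, $B$ is true as well, and we pass to the main
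premise. For $A\supset B$ with $A$ false, make an indirect subcall on
the side subproof.

\item The proof $\rho$ ends with a right rule and the mode is indirect.
Since steps 2 and 3 do not apply, $C'$ is compound, in $J$, and false.
So its truth table gives false. For $\wedge$ and $\vee$, pass to a
premise with a false goal. For $A\supset B$, we have $A\in T$ and
$B\in\Sigma\setminus T$, and we pass to the premise.
\end{enumerate}
These cases are exhaustive. Every new hypothesis of the current proof is
either true or added to $\Delta'$, so (\ref{incl}) shows that the
invariants are preserved.

\smallskip\noindent\emph{Counting.}
Consider one branch. Each subcall either leads to a stop or adds a new
member of $V$ to $J'$. The set $V$ only grows and has at most $w-1$
members, so there are at most $w$ subcalls. Apart from subcalls, the
current proof advances along one main path of $\pi$, until it is
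possibly replaced by a proof ending in $rep$. From then on, every step
is a subcall. Step 3 occurs at most once, since the mode never returns
to indirect. The construction therefore terminates, and it adds at most
$w+1$ inferences to the branch outside the subcalls.

If $d=0$, there are no side premises and hence no subcalls. If $d>0$,
the number of inferences is at most $w+1+w(w+1)^d\le(w+1)^{d+1}$. \qed
\end{proof}

\begin{proposition}\label{roundtwo}
A $\Bc_k$-proof of height $h$ and nesting $d$, with cut formulas of size
at most $n$, can be transformed into an $\Sc_k$-proof of the same
sequent with height at most $(hn+1)^{d+1}$ and cut formulas of size at
most $n$. If $k=0$, the result is cut-free.
\end{proposition}

\begin{proof}
The given proof is a $(d,hn)$-proof. Make a direct call on it with
$\Sigma=J=\emptyset$. Property (a) cannot hold, so the derivation has no
open leaves. Its cut formulas begin with a quantifier and lie in
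$\Bc_k$. Hence they lie in $\Sc_k$, and there are none if $k=0$. \qed
\end{proof}

\begin{theorem}\label{upper}
Let $k\ge1$. If a sequent has a proof of size $n$ whose cut formulas
have rank at most $k$, then it has a cut-free proof of length at most
$2_{2k}(4n^2+2)$.
\end{theorem}

\begin{proof}
Consider an $\Sc_{j+1}$-proof of length at most $m$, where $m\ge n$,
with cut formulas of size at most $n$. Propositions~\ref{roundone}
and~\ref{roundtwo} turn it into an $\Sc_j$-proof of height at most
\[
(2^m n+1)^{m+1}\le 2^{4m^2},
\]
and hence of length at most $m'=2_2(4m^2)$. We have
$4m'^2+2\le 2_2(4m^2+2)$. After $k$ such rounds the proof is cut-free
and satisfies the stated bound. \qed
\end{proof}

\begin{corollary}
A proof of size $n$ whose cut formulas are prenex can be replaced by a
cut-free proof of length at most $2^{2^{4n^2+2}}$.
\end{corollary}

\section{Lower Bounds by Polarized Translation}
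\label{lower}

To match Theorem~\ref{upper}, we must make each unit of rank account for
two exponentials. This is possible because two classical blocks
$\exists\vec x\,\forall\vec y$ fit into one segment.

Our end-sequents are logic programs. A \emph{clause} is a formula
$\forall\vec x(B\supset H)$, where $\vec x$ may be empty and the
\emph{head} $H$ is an atom. Instances of a clause include partial
instances. We use the following \emph{guard property}. Suppose that
$\Gamma$ consists of clauses and atoms, and that the predicate of the
atom $P$ occurs in no head. If $\Gamma\vdash P$ has a cut-free proof,
then $P\in\Gamma$. Indeed, the main path from the root adds only clauses
and heads to the context.

\begin{theorem}\label{tight}
For every $k\ge1$ there is a constant $c$ such that, for every $n\ge1$,
some sequent has a proof of size at most $cn$ with cuts of rank at most
$k$, but has no cut-free proof of length less than $2_{2k}(n)$.
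\end{theorem}

\begin{proof}
Put $r=2k-1$. Terms are built from $0$, a unary $s$ and a binary $f$.
Variables and $0$ have value zero, and
\[
\val(st)=\val(t)+1,\qquad \val(f(t,u))=\val(t)+2^{\val(u)}.
\]
Let $t_0[z]=z$ and $t_{j+1}[z]=t_j[f(y_{j+1},z)]$. Consider the rewrite
rule $sy\to y$ together with the rules
\[
t_j[f(y,0)]\to t_j[sy],\qquad
t_j[f(y,sz)]\to t_j[f(f(y,z),z)]\qquad(0\le j<r).
\]
An instance of the first rule lowers the value by one, and instances of
the others preserve it. Let $\phi$ be a propositional atom and $M$ a
unary predicate. Write $\nt A$ for $A\supset\phi$ and $D(t)$ for
$\nt M(t)\wedge\nt M(t)$. The program $\Pi$ consists of $\nt M(0)$ and,
for each rule $t\to t'$, the universal closure of
$\nt(M(t)\wedge D(t'))$. Let $e(z)$ be $t_r[z]$ with every $y_i$
replaced by $0$. The sequent we consider is
\[
\Pi,\;M(e(s^n0))\vdash\phi,
\qquad\mbox{where } \val(e(s^n0))=2_r(n).
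\]

\noindent\emph{The short proof.}
Define
\[
H_0(z)=\nt M(z),\qquad
H_{j+1}(z)=\forall y\,(H_j(y)\supset H_j(f(y,z))).
\]
Unfolding this definition shows that $H_j(z)$ is equivalent to
\begin{equation}\label{unfold}
\forall y_1\dots\forall y_j\,
\nt\bigl(H_0(y_1)\wedge\dots\wedge H_{j-1}(y_j)\wedge M(t_j[z])\bigr).
\end{equation}
For each rule $t\to t'$, the program proves
$\nt M(t')\supset\nt M(t)$. By (\ref{unfold}), it therefore proves
$H_j(sy)\supset H_j(f(y,0))$ and
$H_j(f(f(y,z),z))\supset H_j(f(y,sz))$ for $j<r$. By induction on
$j\le r$, it proves $H_j(0)$ and $H_j(z)\supset H_j(sz)$. In the
induction step, the first formula follows from $H_j(y)\supset H_j(sy)$,
and the second follows by using $H_{j+1}(z)$ twice. Taking all the $y_i$
to be $0$ in (\ref{unfold}), we also obtain $H_r(z)\supset\nt M(e(z))$.

We now lower the rank by writing $\forall\vec y\,\nt$ as
$\nt\exists\vec y$ at alternate levels. Put $A_0=A_0'=H_0$ and, for
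$j\ge1$,
\begin{align*}
A_j(z)&=\forall y_1\dots\forall y_j\,
 \nt\bigl(A'_0(y_1)\wedge\dots\wedge A'_{j-1}(y_j)\wedge M(t_j[z])\bigr),\\
A'_j(z)&=\nt\exists y_1\dots\exists y_j\,
 \bigl(A_0(y_1)\wedge\dots\wedge A_{j-1}(y_j)\wedge M(t_j[z])\bigr).
\end{align*}
Both are intuitionistically equivalent to $H_j(z)$. By simultaneous
induction, $A'_j\in\Bc_i$ for $j\le2i$, and $A_j\in\Sc_i$ for
$j\le2i-1$. In particular, $A_r\in\Sc_k$. The three sequents
\[
\Pi\vdash A_r(0),\qquad
\Pi,A_r(z)\vdash A_r(sz),\qquad
\Pi,M(e(z)),A_r(z)\vdash\phi
\]
are provable, so they have cut-free proofs that depend only on $k$.
Instances of these proofs, joined by cuts on
$A_r(0),\dots,A_r(s^n0)$, give a proof of size at most $cn$.

\smallskip\noindent\emph{Cut-free proofs.}
Let $\Gamma$ consist of instances of clauses of $\Pi$ and of atoms
$M(u)$ with $\val(u)\ge v$. Let $C$ be either $\phi$ or a formula
$D(t')$ with $\val(t')\ge v-1$. We show by induction on length that
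every cut-free proof of $\Gamma\vdash C$ has length at least $2^v$.

We may assume $v\ge1$. The sequent is not an axiom, and a left rule for
$\forall$ preserves the assumptions. By the guard property, the proof
cannot end with a left rule for $\nt M(0)$. Suppose that it ends with a
left rule for $\nt(M(t)\wedge D(t''))$. Inversion of the side premise
gives shorter proofs of $\Gamma\vdash M(t)$ and $\Gamma\vdash D(t'')$.
Then $M(t)\in\Gamma$, so $\val(t'')\ge v-1$, and the induction
hypothesis applies. Finally, suppose that it ends with the right rule
for $D(t')$. Each of the two premises inverts to a proof of
$\Gamma,M(t')\vdash\phi$, which has length at least $2^{v-1}$.

Taking $v=2_r(n)$ gives the bound $2_{2k}(n)$. \qed
\end{proof}

The same formulas can be placed inside any formula of sufficiently large
rank. A \emph{variant} of a formula is obtained by replacing each
occurrence of an atom or $\bot$ by any atom or $\bot$, and each
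quantifier by either quantifier on any variable. Variables may be
captured. A class $\Cc$ has \emph{elementary cut-elimination} if, for
some fixed $j$, every $\Cc$-proof of size $n$ can be replaced by a
cut-free proof of length at most $2_j(n)$.

\begin{theorem}\label{dichotomy}
A class of formulas that is closed under variants has elementary
cut-elimination if and only if the ranks of its members are bounded.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{upper}. For the other, suppose that the
ranks are unbounded. Fix $r$, and take $\Pi$ and $H_r$ as above, with
$\bot$ in place of $\phi$. Let a classical prenex form of $H_r(z)$ have
$m$ quantifiers. Choose a member of the class with a path on which at
least $m+1$ non-initial segments contain a quantifier.

Add a new propositional atom as a hypothesis, to play the role of truth.
Every formula then has a variant equivalent to truth and a variant
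equivalent to $\bot$. Choose such variants for the subformulas that
branch off the path, so that entering an antecedent acts as a negation
and the other binary connectives on the path have no effect. Keep one
quantifier in each of the first $m$ of our segments, and make the other
quantifiers vacuous. The resulting variant $X(z)$ is equivalent to
\[
\neg^{e_0}Q_1x_1\neg^{e_1}\cdots Q_mx_m\neg^{e_m}R(z,\vec x),
\qquad e_0,\dots,e_m\ge1,
\]
where $R$ is a new predicate. Replacing $\neg\exists$ by $\forall\neg$
puts this formula in the G\"odel--Gentzen fragment, built from $\bot$
and negated atoms by $\wedge$, $\supset$ and $\forall$. The formula
$H_r$ also lies in this fragment.

We can choose the $Q_i$, and add a universal hypothesis that defines
$\neg R$ by a quantifier-free formula of the fragment, so that $X(z)$ is
classically equivalent to $H_r(z)$. Classical and intuitionistic
provability agree on the fragment \cite{ts}, so the equivalence also
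holds intuitionistically. As before, the sequent
$\Pi,M(e(s^n0))\vdash\bot$, with the two added hypotheses, has a proof
of size $O(n)$ whose cuts are on the formulas $X(s^i0)$.

All of its hypotheses are universal, so the quantifier-free instances
used in a cut-free proof are classically inconsistent. For each $v$ with
$1\le v\le2_r(n)$, they must include an instance of the clause for
$sy\to y$ with $\val(sy)=v$. Otherwise we could satisfy them by reading
$M(t)$ as $\val(t)\ge v$ and interpreting $R$ by its definition. Thus
every cut-free proof has length at least $2_r(n)$, and $r$ was
arbitrary. \qed
\end{proof}

\section{Where the Classical Bounds Fail}
\label{contrast}

Theorem~\ref{upper} shows that some cuts are much cheaper in
intuitionistic logic than in classical logic. Others are more expensive.
The reason is that an intuitionistic sequent has room for only one goal.
A proof that abandons a goal containing an eigenvariable may have to
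start again with a new eigenvariable.

\subsection{Quantifier-free cuts}

Classically, quantifier-free cuts cost one exponential. In LJ they
already attain the two exponentials allowed for rank one.

\begin{theorem}\label{qf}
For every $n\ge1$, some sequent has a proof of size $O(n^2)$ with
quantifier-free cuts, but has no cut-free proof of length less than
$2_2(n)$.
\end{theorem}

\begin{proof}
Let $G_i$, $P_i$ and $Q_i$ be predicates of arity $i$, and let
$D(\vec x)$ be the conjunction of two copies of
$Q_n(\vec x)\supset G_n(\vec x)$. The goal is $G_0$. The hypotheses are
the universal closures of the following formulas, for $0\le i<n$.
\[
\begin{array}{l@{\quad}l}
\mathrm{(i)}&(\forall a\,G_{i+1}(\vec x,a))\supset G_i(\vec x)\\
\mathrm{(ii)}&\bigl(Q_{i+1}(\vec x,a)\wedge
  (P_i(\vec x)\supset G_i(\vec x))\bigr)\supset G_{i+1}(\vec x,a)\\
\mathrm{(iii)}&\bigl(Q_{i+1}(\vec x,a)\wedge P_i(\vec x)\wedge
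  (Q_i(\vec x)\supset G_i(\vec x))\bigr)\supset G_{i+1}(\vec x,a)\\
\mathrm{(iv)}&D(\vec x)\supset G_n(\vec x)\\
\mathrm{(v)}&Q_0\supset G_0
\end{array}
\]
Informally, level $i$ calls level $i+1$ twice, first to obtain $P_i$ and
then to obtain $Q_i$. With cuts, the two calls can share one proof.

Omitting the arguments $\vec x$, let $K_i=(Q_i\supset G_i)\supset G_i$
and
\[
L_i=\bigl((P_i\supset G_i)\vee(P_i\wedge(Q_i\supset G_i))\bigr)
    \supset G_i.
\]
Clause (iv) proves $K_n$. To prove $L_i$, assume its antecedent and use
(i) to reduce the goal to $G_{i+1}(\vec x,a)$. One cut on
$K_{i+1}(\vec x,a)$ lets us assume $Q_{i+1}(\vec x,a)$. We then split
the disjunction and finish by (ii) or (iii). Next, $K_i$ follows by one
cut on $L_i$, which is used twice. Finally, $K_0$ and (v) give $G_0$.
Each level needs $O(n)$ inferences.

For the lower bound, let $\Gamma$ consist of atoms and instances of the
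clauses. Let $\sigma$ be a tuple of $i\le n$ terms, with prefixes
$\sigma_0,\dots,\sigma_i$, such that no $G_j(\sigma_j)$ belongs to
$\Gamma$. Put $r_j=0$ if $Q_j(\sigma_j)\in\Gamma$. Otherwise, put
$r_j=1$ if $P_j(\sigma_j)\in\Gamma$, and $r_j=2$ if not. The remaining
work is measured by $u_{i+1}=2^{n-i-1}$ and, for $j\le i$,
\[
u_j=\begin{cases}
0&\mbox{if } r_j=0,\\
u_{j+1}+(r_j-1)2^{n-j-1}&\mbox{otherwise.}
\end{cases}
\]
Thus $u_j\le2^{n-j}$ and $u_i=r_i2^{n-i-1}$. Let $C$ be $G_i(\sigma)$,
or let $i=n$ and $C=D(\sigma)$. We show by induction on length that
every cut-free proof of $\Gamma\vdash C$ has length at least $2^{u_0}$.

The sequent is not an axiom. A left rule for $\forall$ changes nothing.
Neither does the main premise of a left rule for $\supset$ whose head is
not among the $G_j(\sigma_j)$. If the head is $G_j(\sigma_j)$, we use
inversion and the guard property on the side premise.
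\begin{itemize}
\item For (i), we obtain a shorter proof with goal
$G_{j+1}(\sigma_j,a)$, where $a$ is new. For this tuple $u_{j+1}$ has
its largest possible value, so $u_0$ does not decrease.
\item For (ii) and (iii), we have $Q_j(\sigma_j)\in\Gamma$, and hence
$u_{j-1}=\max(r_{j-1}-1,0)\,2^{n-j}$. We obtain a shorter proof with
goal $G_{j-1}(\sigma_{j-1})$ and one more atom in the context. This atom
lowers $r_{j-1}$ by at most one, since (iii) requires
$P_{j-1}(\sigma_{j-1})\in\Gamma$. On passing to the tuple
$\sigma_{j-1}$, therefore, neither $u_{j-1}$ nor $u_0$ decreases.
\item For (iv), the side premise is $\Gamma\vdash D(\sigma)$. For (v),
we have $u_0=0$.
\end{itemize}
Finally, the right rule for $D(\sigma)$ has two premises, each of which
inverts to $\Gamma,Q_n(\sigma)\vdash G_n(\sigma)$. Here $u_0$ falls by
at most one, since $u_n\le1$. This completes the induction. For the
end-sequent, $\sigma$ is empty and $u_0=2^n$. \qed
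\end{proof}

\subsection{Universal cuts}

Call a formula \emph{positively universal} if it contains no $\exists$
and every $\forall$ lies within an even number of antecedents.
Classically, all the quantifiers of such a formula can be moved to the
front as one block. Intuitionistically, $\forall$ cannot be moved across
a double negation, and this makes a non-elementary difference.

\begin{theorem}\label{universal}
Fix $j$. For every $n\ge3$, some sequent has a proof of size $O(n)$ with
positively universal cuts, but has no cut-free proof of height less than
$2_j(n-2)-n$.
\end{theorem}

\begin{proof}
We use a relation $\le$, a binary function $\delta$, and a unary
predicate $O$. Write $a<b$ for $\neg(b\le a)$ and $a\approx b$ for
$a\le b\wedge b\le a$. In $\mathbb N$, let $\delta(a,b)$ be the number
of binary digits of $b-a$ if $a<b$, and $0$ otherwise. This function is
antitone in $a$ and monotone in $b$. If $a<b<c$, the values
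$\delta(a,b)$, $\delta(b,c)$ and $\delta(a,c)$ are not all equal. We
iterate $\delta$ much as one iterates the color reduction of Cole and
Vishkin \cite{cv}. Define sets of terms by
\[
F_0=\{x\},\qquad
F_{i+1}=\{\delta(g(\vec x),g(\vec y)),\ \delta(g(\vec y),g(\vec x))
          \mid g\in F_i\},
\]
where $\vec x$ and $\vec y$ are disjoint, and the variables of both new
terms are listed in the order $\vec x,\vec y$. Each variable occurs once
in a term, so each term is monotone or antitone in each of its
variables.

Let $\Omega$ consist of the sentences
\[
\forall x\,\neg\neg O(x),\qquad
\neg\forall x\,O(x),\qquad
\forall x\forall y\,\bigl(O(x)\supset(O(y)\vee x<y)\bigr),
\]
together with the universal closures of all quantifier-free formulas
without $O$ that are valid in $\mathbb N$. In particular, $\Omega$
proves that quantifier-free formulas without $O$ are decidable.

\smallskip\noindent\emph{The short proof.}
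Write $\almost y\,A$ for $\neg\neg\forall y(O(y)\vee A)$, and iterate
this notation for lists of variables. One may read it as ``for all
sufficiently large $y$''. Such a formula is \emph{stable}, that is,
equivalent to its double negation. Intuitionistically, $\almost y\,A$
follows from $\forall yA$, is monotone in $A$, and commutes with
conjunction. From $\Omega$ we also get $\neg\almost y\,\bot$ and
$\forall x\almost y\,(x<y)$.

Suppose that $A$ is quantifier-free, does not contain $O$, and is
monotone or antitone in each variable of $\vec x$. Then $\Omega$ proves
\begin{equation}\label{decide}
\neg\neg(\almost\vec x\,A\vee\almost\vec x\,\neg A).
\end{equation}
We show this by induction on $\vec x$, the empty case being clear. Let
$x$ be the first variable. Let $A^+(x)$ and $A^-(x)$ result from $A$ and
$\neg A$ by applying $\almost$ to the remaining variables. Both are
stable, and $\neg\neg(A^+(x)\vee A^-(x))$ holds for all $x$. One of
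them, say $A^+$, is provably monotone in $x$. If $\exists xA^+$, then
$\almost xA^+$. If $\neg\exists xA^+$, then $\forall xA^-$ by stability,
and so $\almost xA^-$. This case distinction is permitted under the
double negation in (\ref{decide}).

For a term $g$, put
$U_g=\forall z\almost\vec x\,\neg(g(\vec x)\approx z)$. We claim that
$\Omega$ proves $\neg\neg\bigvee_{g\in F_i}U_g$ for every $i$. For
$i=0$, this follows from $\forall z\almost x\,(z<x)$. For the induction
step, assume $U_g$. It gives
$\almost\vec x\,\almost\vec y\,\neg(g(\vec y)\approx g(\vec x))$. By
(\ref{decide}) for $g(\vec x)\le g(\vec y)$, we may therefore assume
$\almost\vec x\,\almost\vec y\,(g(\vec x)<g(\vec y))$ or the same
formula with the inequality reversed. The cases are symmetric, so we
take the first and prove $U_h$ for $h=\delta(g(\vec x),g(\vec y))$.

Fix $z$. By (\ref{decide}) for $h\le z$ and for $z\le h$, and by
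stability, it suffices to refute
$\almost\vec x\,\almost\vec y\,(h\approx z)$. This formula gives
$\almost\vec x\,\almost\vec y\,B(\vec x,\vec y)$, where $B$ is
$g(\vec x)<g(\vec y)\wedge h\approx z$. By renaming variables, inserting
vacuous quantifiers and taking conjunctions, we obtain
\[
\almost\vec x\,\almost\vec y\,\almost\vec v\,
\bigl(B(\vec x,\vec y)\wedge B(\vec y,\vec v)\wedge B(\vec x,\vec v)\bigr).
\]
The matrix is always false in $\mathbb N$, so this contradicts
$\neg\almost y\,\bot$. The claim follows.

Now consider the positively universal formula
\[
I(c)=\neg\neg\bigvee_{g\in F_j}
     \bigl(U_g\wedge\almost\vec x\,(c\le g(\vec x))\bigr).
\]
Some finite $\Omega_0\subseteq\Omega$ proves the three implications
\begin{gather*}
\forall z(c\le z)\supset I(c),\qquad
\bigl(I(c)\wedge\forall z(c<z\supset c'\le z)\bigr)\supset I(c'),\\
\textstyle\bigl(I(c)\wedge\bigwedge_{g\in F_j}
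   \forall\vec x\,(g(\vec x)<c)\bigr)\supset\bot.
\end{gather*}
The first follows from the claim, the second from $U_g$ at $z=c$, and
the third from $\neg\almost y\,\bot$. Our sequent has goal $\bot$ and
uses constants $c_0,\dots,c_n$. Its hypotheses are $\Omega_0$ and
\[
\forall z(c_0\le z),\qquad
\forall z(c_i<z\supset c_{i+1}\le z)\ \ (i<n),\qquad
\forall\vec x\,(g(\vec x)<c_n)\ \ (g\in F_j).
\]
Fixed cut-free proofs of the three implications, joined by cuts on the
formulas $I(c_i)$, give a proof of size $O(n)$.

\smallskip\noindent\emph{Cut-free proofs.}
Interpret $c_i$ as $i$. If $a,b\le2^y+1$ and $y\ge1$, then
$\delta(a,b)\le y+1$. Hence all the hypotheses without $O$ are true of
arguments at most $N=2_j(n-2)$.

We follow a branch of a cut-free proof while maintaining a number $t$
and an assignment of numbers to variables, all initially zero. We read
$O(x)$ as $x\le t$. After $m$ steps, the following conditions will hold.
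\begin{itemize}
\item The number $t$ and the values of all terms are at most $n+m$.
\item Every quantifier-free hypothesis not of the form $\neg\neg O(u)$
is classically true.
\item The goal is $\forall xO(x)$, a formula $\neg O(u)$, a false atom
$O(u)$, or a false quantifier-free formula without $O$.
\end{itemize}
They hold initially, since $\delta(a,b)\le\max(a,b)$. A left rule for
$\forall$ preserves them as long as $n+m\le N$. At a left rule for
$\neg\neg O(u)$ or $\neg\forall xO(x)$, we take the side premise. At the
right rule for $\forall xO(x)$, we give the eigenvariable the value
$t+1$. At the right rule for $\neg O(u)$, we raise $t$ to the value of
$u$ if necessary. The hypotheses in the second condition remain true:
those that contain $O$ are either monotone in $t$ or instances of the
third displayed sentence of $\Omega$, which holds for every $t$. At any
other rule, the classical truth tables select a suitable premise.

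A sequent that satisfies these conditions is not an axiom. The branch
therefore continues for at least $N-n$ steps. \qed
\end{proof}

\section{Conclusion and Future Work}

We have determined the number of exponentials needed to eliminate
intuitionistic cuts of each rank. Changes of polarity within a segment
do not add to the height of the tower, and neither does the nesting of
implications between quantifiers. Each unit of rank adds two
exponentials in the worst case. Liang and Miller observed that
classical and intuitionistic polarity are different notions. Our results
show a quantitative difference between the two logics in both
directions: prenex cuts are elementary only in the intuitionistic
calculus, and positively universal cuts only in the classical one.

Two questions remain open. Theorem~\ref{dichotomy} concerns classes that
do not distinguish $\forall$ from $\exists$. A finer classification
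would have to settle the case in which every quantifier is a positive
$\exists$, for which we know neither an elementary upper bound nor an
analogue of Theorem~\ref{universal}. Also, our upper bound reaches LJF
by means of delays. It would be useful for proof search to know the
exact height of the tower when the polarization of the end-sequent is
prescribed.

\end{document}
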